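\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Ollivier curvature of unweighted random geometric graphs:\\ the exact limit and the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ollivier curvature of a random geometric graph is known to recover the Ricci curvature of the underlying manifold when the edges carry their geometric lengths, or when neighborhoods of polynomially many hops are used. We show that neither is needed. For the plain graph with connection radius $\eps$, hop count distance and one-hop neighborhoods, the curvature of an edge of maximal length, divided by $\eps^2$, converges to an explicit increasing, piecewise linear function of the Ricci curvature. In every dimension $N\ge2$, and for diverging degree, this happens if and only if $n\eps^{\max\{N+4,2N+1\}}\to\infty$. The smallest edge curvature of the graph recovers the minimum of the Ricci curvature, and we find the exact threshold for this as well. For neighborhoods of any number of hops we prove an asymptotic formula that contains the hop count theorem of van der Hoorn, Lippner, Trugenberger and Krioukov, extends it to all dimensions, and removes its separation between the connection and measure radii.
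\end{abstract}

\section{Introduction}

Ollivier~\cite{Oll} measures curvature by comparing the distance between two points with the cost of transporting a neighborhood of one onto a neighborhood of the other. On a graph the standard choice is to count hops and to take the uniform measures on the neighbors of the two endpoints of an edge. We call this the \emph{classical} Ollivier curvature. It depends only on the adjacency matrix. If the graph is sampled from a manifold, one would like to know what it says about that manifold.

Van der Hoorn, Lippner, Trugenberger and Krioukov~\cite{HLTK} proved the first convergence theorems in this direction. They join the points of a Poisson process of rate $n$ on an $N$-dimensional manifold when they are within distance $\eps$, and use measures on graph balls of radius $\delta\ge\eps$. Their first theorem weights each edge by its length in the manifold. For $\delta=\eps$ it requires $n\eps^{3N}\to\infty$, with a logarithmic margin. Their second theorem uses hop counts. It requires $N=2$, $n\eps^2\delta^3/\log n\to\infty$ and $\eps=o(\delta^3)$, so that the balls have radius much more than $\delta^{-2}$ hops. The companion paper~\cite{HCLTK} argues that such mesoscopic neighborhoods are essential.

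The weighted theorem has since been developed further. Arnaudon, Li and Petko~\cite{ALP} allow non-uniform intensities. Garc\'ia Trillos and Weber~\cite{GW} give non-asymptotic rates and, up to a loss in the constant, global lower bounds. Hickok and Blumberg~\cite{HB} treat typical edges and scalar curvature. All these results use geodesic distances, or accurate estimates of them, as input. For hop counts, Dubin, Gorski and Michelen~\cite{DGM} prove Gromov--Hausdorff convergence to the manifold, which is not precise enough to see curvature. We know of no earlier theorem that recovers Ricci curvature from the classical Ollivier curvature.

In this paper we prove such a theorem and determine exactly when it holds. The limit has the sign of the Ricci curvature and determines it. However, it is not the multiple $\Ric/(2(N+2))$ that appears in all the results above: positive and negative curvature come with different constants. The reason is that a hop count potential can be a step function, and the optimal one places its steps differently in the two cases. As the number of hops in the neighborhoods grows, however slowly, both constants tend to $1/(2(N+2))$.

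Section~\ref{sec:not} fixes notation and Section~\ref{sec:main} states the results. Section~\ref{sec:overview} describes the ingredients, together with their sources, and derives the main results from them. The ingredients are proved in Section~\ref{sec:proofs}.

\section{Notations and definitions}\label{sec:not}

\subsection{Random geometric graphs}

Throughout, $(\Mcal,d_\Mcal)$ is a smooth, connected, compact Riemannian manifold without boundary, of dimension $N\ge2$. Let $\Pcal_n$ be a Poisson process on $\Mcal$ with intensity $n\,\vol/\vol(\Mcal)$. The graph $\Gbb_n(\eps)$ has node set $\Pcal_n$, and two nodes are adjacent if their distance is at most $\eps$. The rooted graph $\Gbb_n(x,y,\eps)$ is defined in the same way on $\Pcal_n\cup\{x,y\}$.

For nearby points $x\ne y$ we write $\Ric_{xy}=\Ric(v,v)$, where $v$ is the unit vector at $x$ pointing to $y$. The minimum of $\Ric(v,v)$ over all unit tangent vectors of $\Mcal$ is $\Ric_{\min}$.

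\subsection{Ollivier-Ricci curvature on graphs}

All graphs are unweighted, and $d_G$ is the hop count distance. For an integer $K\ge1$, let $m_x$ be the uniform probability measure on $\{u\neq x: d_G(x,u)\le K\}$. We put
\[
\kappa_K(x,y)=1-\frac{W_1(m_x,m_y)}{d_G(x,y)},
\]
where $W_1$ is the Wasserstein distance for $d_G$, and $\kappa_K(x,y)=0$ if $x$ and $y$ are not connected. The classical curvature is $\kappa_1$, evaluated on edges.

We call $\delta=K\eps$ the \emph{measure radius}. The hop count curvature of~\cite{HLTK} with radius $\delta'$ is $\kappa_K$ with $K=\lfloor\delta'/\eps\rfloor$. The \emph{rounding gap} of the pair $x,y$ is
\[
\theta=1-\frac{d_\Mcal(x,y)}{\eps\, d_G(x,y)}\in[0,1].
\]

\subsection{The limit functions}

Let $V_j$ be the volume of the unit ball in $\R^j$, and set
\[
p(s)=\frac{V_{N-1}}{V_N}(1-s^2)_+^{\frac{N-1}2},\qquad
q(s)=\frac{V_{N-1}}{2(N+1)V_N}(1-s^2)_+^{\frac{N+1}2}.
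\]
Then $\int p=1$ and $\int q=\frac1{2(N+2)}$. Define
\[
\Psi_K(a,b)=\min_{s\in[0,1]}\ \frac1K\sum_{j\in\mathbb Z}(ap+bq)\Big(\frac{j+s}{K}\Big),\qquad \Phi(r)=\Psi_1(0,r).
\]
These are Riemann sums of functions of bounded variation, so
\begin{equation}\label{eq:riemann}
\Psi_K(a,b)=a+\frac{b}{2(N+2)}+O\Big(\frac{|a|+|b|}{K}\Big).
\end{equation}
Let $c_+$ and $c_-$ be the minimum and the maximum of $q(s)+q(1-s)$ on $[0,1]$. Then
\[
\Phi(r)=\begin{cases}c_+r,& r\ge0,\\ c_-r,& r\le 0,\end{cases}
\qquad\text{and}\qquad 0<c_+<\frac1{2(N+2)}<c_-.
\]
The inequalities are strict because $q(0)\ne2q(1/2)$. For $N=2$ one finds $c_+=\frac1{3\pi}$ and $c_-=\frac{\sqrt3}{4\pi}$. For $N=3$ one finds $c_+=\frac3{32}$ and $c_-=\frac{27}{256}$.

\section{Main results}\label{sec:main}

\subsection{The classical setting}

In our first result the connection radius, the measure radius and the distance between the roots are all equal.

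\begin{theorem}\label{thm:edge}
Let $\eps_n\to0$ and $n\eps_n^N\to\infty$. Let $v$ be a unit vector at $x^*\in\Mcal$, and let $y_n^*$ be at distance $\eps_n$ from $x^*$ in the direction of $v$. If
\begin{equation}\label{eq:thr}
n\,\eps_n^{\max\{N+4,\,2N+1\}}\to\infty,
\end{equation}
then in $\Gbb_n(x^*,y_n^*,\eps_n)$
\[
\lim_{n\to\infty}\E\left|\frac{\kappa_1(x^*,y_n^*)}{\eps_n^2}-\Phi\big(\Ric(v,v)\big)\right|=0.
\]
If \eqref{eq:thr} fails, then this convergence fails, even in probability.
\end{theorem}

Compared with the case $\delta=\eps$ of the weighted theorem in~\cite{HLTK}, this uses no weights and fewer points. For $N\ge3$ the required average degree drops from $n^{2/3}$ to $n^{(N+1)/(2N+1)}$.

The roots in Theorem~\ref{thm:edge} are placed using the manifold. The next result involves only the graph. Let $\kappa_{\min}(G)$ be the minimum of $\kappa_1$ over the edges of $G$, or $0$ if there are none.

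\begin{theorem}\label{thm:min}
Let $\eps_n\to0$ and $n\eps_n^N\to\infty$. Then
\[
\frac{\kappa_{\min}(\Gbb_n(\eps_n))}{\eps_n^2}\to\Phi(\Ric_{\min})\quad\text{in probability}
\]
if and only if
\begin{equation}\label{eq:thrmin}
\frac{n\eps_n^{N+4}}{\log n}\to\infty\qquad\text{and}\qquad n\eps_n^{2N+1}\to\infty .
\end{equation}
\end{theorem}

\begin{remark}
Assume \eqref{eq:thrmin}.
\begin{enumerate}
\item With high probability, every edge has positive classical curvature if $\Ric_{\min}>0$, and some edge has negative curvature if $\Ric_{\min}<0$.
\item The connection radius need not be known. Since $\eps_n\operatorname{diam}(\Gbb_n)\to\operatorname{diam}(\Mcal)$ in probability~\cite{DGM}, the graph invariant $\kappa_{\min}\operatorname{diam}(\Gbb_n)^2$ converges to $\Phi(\Ric_{\min})\operatorname{diam}(\Mcal)^2$.
\item The Lin--Lu--Yau curvature of an edge differs from $\kappa_1$ by at most $2$ divided by the larger degree~\cite{BCLMP}. It therefore has the same limits.
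\end{enumerate}
\end{remark}

\subsection{Arbitrary measure radius}

We now allow any number of hops $K_n\ge1$, bounded or not.

\begin{theorem}\label{thm:general}
Let $\delta_n=K_n\eps_n\to0$, and suppose that
\begin{equation}\label{eq:gen}
n\delta_n^{N+4}\to\infty\qquad\text{and}\qquad \frac{n\eps_n^N\delta_n^{N+1}}{\log n}\to\infty .
\end{equation}
Let $y_n^*$ be at distance $\Theta(\delta_n)$ from $x^*$ in the direction of the unit vector $v$. Let $\theta_n$ be the rounding gap of the roots in $\Gbb_n(x^*,y_n^*,\eps_n)$. Suppose that $\theta_n\to0$ in probability, which is automatic if $K_n\to\infty$. Then
\[
\lim_{n\to\infty}\E\,\frac{\big|\kappa_{K_n}(x^*,y_n^*)-\Psi_{K_n}\big(\theta_n,\delta_n^2\Ric(v,v)\big)\big|}{\theta_n+\delta_n^2}=0 .
\]
\end{theorem}

\begin{corollary}\label{cor:ricci}
In the setting of Theorem~\ref{thm:general}, let $K_n\to\infty$, at any rate. Then
\[
\frac{2(N+2)\,\kappa_{K_n}(x^*,y_n^*)}{\delta_n^2}\to\Ric(v,v)
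\]
in probability if and only if $\theta_n/\delta_n^2\to0$ in probability. The convergence holds in $L^1$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\eps_n=o(\delta_n^3)$.
\item[(b)] $d_\Mcal(x^*,y_n^*)=J_n\eps_n(1-\gamma_n)$, where $J_n$ is an integer, $0<\gamma_n=o(\delta_n^2)$, and $n\eps_n^N\gamma_n^{(N+1)/2}/\log n\to\infty$.
\end{enumerate}
\end{corollary}

For $N=2$, case (a) contains the hop count theorem of~\cite{HLTK}. A sequence $\gamma_n$ as in (b) always exists under \eqref{eq:gen}. Thus the condition $\eps_n=o(\delta_n^3)$ is needed only to control the rounding of the single distance $d_G(x^*,y_n^*)$. For badly placed roots it is necessary: if $d_\Mcal(x^*,y_n^*)=K_n\eps_n$ with $K_n\ge2$, then almost surely $\theta_n\ge1/(K_n+1)$.

\subsection{Summary, comments, caveats, and outlook}

Theorems~\ref{thm:edge} and~\ref{thm:min} give necessary and sufficient conditions in the classical setting, with no gap in the logarithmic factors. The two exponents have different origins. The exponent $N+4$ comes from Gaussian fluctuations of the number of neighbors in a fixed region. The exponent $2N+1$ comes from nodes that lack a neighbor at almost the full distance $\eps$ in a prescribed direction. The two exponents agree when $N=3$.

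The curvature information sits on the longest edges. By Theorem~\ref{thm:det} below, an edge whose length is a fixed fraction of $\eps$ less than one has curvature bounded below by a positive constant, whatever the manifold.

We do not claim that \eqref{eq:gen} is necessary when $K_n\to\infty$, and our results do not cover bounded average degree. A sharp condition for large $K_n$ should depend on the order of the fluctuations of the hop count distance.

\section{Proof overview}\label{sec:overview}

The hop count distance does not approximate $d_\Mcal$ to order $\delta^3$, so we cannot reduce to Ollivier's theorem on manifolds as in~\cite{HLTK}. We instead identify all optimal Kantorovich potentials in the flat limit, and compute the first-order perturbation around them.

We drop the index $n$ and write $x,y$ for the roots, $\kappa=\kappa_K(x,y)$, and
\[
h=\frac1K,\quad L=d_G(x,y),\quad\lambda=\frac LK,\quad \ell=\frac{d_\Mcal(x,y)}{\delta}=\lambda(1-\theta),\quad \eta=\theta+\delta^2,\quad k=n\delta^N .
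\]
We always work with $\lambda=\Theta(1)$. The constants $c,C>0$ depend only on $\Mcal$ and on the bounds for $\lambda$. The symbol $\bullet$ stands for $x$ or $y$. We write $B_\bullet$ for the closed ball of radius $\delta$ in $\Mcal$, and $\mu_\bullet$ for the uniform probability measure on it.

\subsection{Coordinates and test functions}

Let $v$ be the unit vector at $x$ pointing to $y$, and let $\Sigma$ be the image under $\exp_x$ of a small disc in $v^\perp$. For $(t,z)\in\R\times v^\perp$, start at $\exp_x(\delta z)$ and follow the geodesic normal to $\Sigma$ for signed length $\delta t$. This defines coordinates in which $x=0$ and $y=\ell e$, where $e=(1,0)$. We call $t$ the height and $z$ the horizontal coordinate.

The second fundamental form of $\Sigma$ vanishes at $x$. Hence the metric is $\delta^2(\mathrm dt^2+g_t)$, where $g_t$ differs from the Euclidean metric in $z$ by $O(\delta^2)$, together with its derivatives, on bounded sets. For small $\delta$ it follows that, on bounded sets,
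\begin{equation}\label{eq:metric}
|t(a)-t(b)|^2+\tfrac12|z(a)-z(b)|^2\le \frac{d_\Mcal(a,b)^2}{\delta^2}\le |t(a)-t(b)|^2+2|z(a)-z(b)|^2 .
\end{equation}
It also follows that $B_\bullet$ lies between the Euclidean balls of radii $1\pm C\delta^2$ around its center, and that $\mu_\bullet$ has density $V_N^{-1}(1+O(\delta^2))$ on it. Moreover $B_\bullet$ is convex, because the rescaled squared distance from its center is $C^2$-close to the Euclidean one.

Call $\psi:\R\to\R$ \emph{admissible} if it is nondecreasing, right-continuous, and satisfies $\psi(s+h)=\psi(s)+h$. By \eqref{eq:metric}, $\psi(t)$ changes by at most $h$ along an edge, so it is a test function for the metric $h\,d_G$. The choice $\psi(t)=t$ is the signed distance used by Ollivier~\cite{Oll}. The others are specific to hop counts.

\begin{lemma}\label{lem:geo}
For small $\eta$, uniformly over admissible $\psi$,
\[
\int\psi(t)\dd(\mu_y-\mu_x)=\lambda-\lambda\int(\theta p+\delta^2\Ric_{xy}\,q)\dd\psi+O(\eta^{3/2}).
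\]
The minimum of the last integral over admissible $\psi$ is $\Psi_K(\theta,\delta^2\Ric_{xy})$.
\end{lemma}

\subsection{Approximating distances and measures}

A graph has property $H(J,\gamma)$ if, for all nodes $a,b$ and all integers $1\le j\le J$,
\[
d_\Mcal(a,b)\le j\eps(1-\gamma)\quad\Longrightarrow\quad d_G(a,b)\le j .
\]
Note that $H(1,\gamma)$ always holds. The next lemma uses thin boxes along a geodesic, in the spirit of~\cite{DMPP}.

\begin{lemma}\label{lem:hop}
Let $J=O(K)$ and $\gamma\in(0,1)$, with $n\eps^N\gamma^{(N+1)/2}/\log n\to\infty$. Then the rooted graph has property $H(J,\gamma)$ with probability $1-O(1/n)$.
\end{lemma}

To use a hop at almost its full length, we must round points to nodes in a favorable vertical direction. Horizontal errors matter only quadratically. This leads to a one-sided matching problem. For a convex set $\Ccal\subset\R^N$ and $S\subset\Ccal$, put
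\[
S^\rho=\{w\in\Ccal:\ t(w)\le t(a)\text{ and }|z(w)-z(a)|\le\rho\text{ for some }a\in S\}.
\]

\begin{proposition}\label{prop:match}
Let $\Ccal$ be a convex Borel set of diameter at most $3$, and let $\mu$ be a measure on $\Ccal$ with density between $1/(2V_N)$ and $2/V_N$. Let $P$ be a Poisson process with intensity $k\mu$, let $\nu$ be its counting measure divided by $k$, and set
\[
Z=\max_{S\subset P}\big(\nu(S)-\mu(S^\rho)\big).
\]
If $\rho\le1/2$ and $\Lambda:=k\rho^{\max\{4,N+1\}}$ is large enough, then $\E Z\le C\rho^2$ and $\pr(Z>C\rho^2)\le e^{-ck\rho^4}$. The constants depend only on $N$.
\end{proposition}

The proof is a chaining argument of the kind used for matchings in~\cite{AKT,LS}. The counting of coarse-grained sets of small boundary is in the spirit of~\cite{FFS}. A related planar variational problem is studied in~\cite{OPW}.

\subsection{A deterministic result}

Let $P$ be the set of nodes other than $x,y$. Let $k_\bullet=n\,\vol(B_\bullet)/\vol(\Mcal)=\Theta(k)$, and let $\nu_\bullet$ be the counting measure of $P\cap B_\bullet$ divided by $k_\bullet$.

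Take a small $\omega>0$ and set $\rho=\omega\delta$. Cut $B_\bullet$ by horizontal hyperplanes into $O(1/\omega)$ slabs of thickness at most $\omega$. For $w\in B_\bullet$, let $P_\bullet^\pm(w)$ be the set of $a\in P$ in the slab of $w$ with $|z(a)-z(w)|\le\rho$ and $\pm(t(a)-t(w))\ge0$. Define
\begin{align*}
Z_\bullet^\pm&=\max_{S\subset P\cap B_\bullet}\big(\nu_\bullet(S)-\mu_\bullet\{w:P^\pm_\bullet(w)\cap S\neq\emptyset\}\big),\\
\Ecal&=\sum_{\bullet\in\{x,y\}}\big(\|m_\bullet-\nu_\bullet\|+Z^+_\bullet+Z^-_\bullet\big),
\end{align*}
where $\|\cdot\|$ is the total variation norm. Each $Z^\pm_\bullet$ is a sum over the slabs of the variable $Z$ of Proposition~\ref{prop:match}, with $t$ reflected for the minus sign.

\begin{theorem}\label{thm:det}
Consider any sequence of finite sets $P$, roots $x,y$ and parameters $n,\eps,K,\omega$. Suppose that $\delta\to0$, $\omega\to0$, $\lambda=\Theta(1)$, and that $H(L,\omega\delta^2)$ holds. Then:
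\begin{enumerate}
\item[(i)] $|\kappa|\le C(\eta+\Ecal)$ eventually;
\item[(ii)] if $\theta\to0$ and $\Ecal=o(\delta^2)$, then $\kappa=\Psi_K(\theta,\delta^2\Ric_{xy})+o(\eta)$;
\item[(iii)] if $K=L=1$, $\Ecal\to0$ and $\theta\to\theta_0>0$, then $\liminf\kappa>0$.
\end{enumerate}
\end{theorem}

Since the sequence is arbitrary, these estimates are uniform over the configurations.

\subsection{Fluctuations below the threshold}

\begin{proposition}\label{prop:fluct}
Let $K=1$, $\eps\to0$ and $k=n\eps^N\to\infty$. Uniformly over roots with $1-k^{-2/3}\le d_\Mcal(x,y)/\eps\le1$, the following hold in $\Gbb_n(x,y,\eps)$ for large $n$.
\begin{enumerate}
\item[(a)] For $1\le s\le k^{1/4}$, $\ \pr\big(\kappa\le\eps^2\Phi(\Ric_{xy})+C\eps^3-sk^{-1/2}\big)\ge ce^{-Cs^2}$.
\item[(b)] If $N\ge4$, then $\pr\big(\kappa\le\eps^2\Phi(\Ric_{xy})+C\eps^3-ck^{-2/(N+1)}\big)\ge c$.
\end{enumerate}
\end{proposition}

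\subsection{Proof of the main results}

Each of \eqref{eq:thr}, \eqref{eq:thrmin} and \eqref{eq:gen} implies $k\delta^{\max\{4,N+1\}}\to\infty$. We let $\omega\to0$ so slowly that $k\rho^{\max\{4,N+1\}}\to\infty$. Proposition~\ref{prop:match} then gives
\begin{equation}\label{eq:EZ}
\E Z^\pm_\bullet\le C\omega\delta^2,\qquad \pr(Z^\pm_\bullet>C\omega\delta^2)\le C\omega^{-1}e^{-ck\rho^4}.
\end{equation}
The support of $m_\bullet$ lies in $B_\bullet$. Hence
\begin{equation}\label{eq:TV}
\|m_\bullet-\nu_\bullet\|\le|\nu_\bullet(B_\bullet)-1|+2\nu_\bullet\{a:d_G(\bullet,a)>K\}+2/k_\bullet ,
\end{equation}
and the middle term vanishes when $K=1$.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Here $K=L=1$ and $\theta=0$. Assume \eqref{eq:thr}. By \eqref{eq:EZ} and \eqref{eq:TV}, $\E\Ecal\le C(\omega\eps^2+k^{-1/2})=o(\eps^2)$. Theorem~\ref{thm:det}(ii) gives convergence in probability, and (i) shows that $\kappa/\eps^2$ is uniformly integrable.

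If \eqref{eq:thr} fails, then along a subsequence either $k\eps^4$ is bounded, or $N\ge4$ and $k\eps^{N+1}$ is bounded. Apply Proposition~\ref{prop:fluct}(a) with $s=1$ in the first case, and (b) in the second. In both cases $\kappa/\eps^2$ stays a fixed amount below $\Phi(\Ric(v,v))$ with probability bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} and Corollary~\ref{cor:ricci}]
Put $\gamma=\omega\delta^2$. We may also require that $\omega\to0$ slowly enough for Lemma~\ref{lem:hop} to apply. Let $\Omega$ be the event that $H(J,\gamma)$ holds, where $J$ is a large constant multiple of $K$.

Always $|\kappa|\le2K/L\le C$, and $\pr(\Omega^c)=O(1/n)=o(\delta^2)$. So we may ignore $\Omega^c$. On $\Omega$ we have $L\le\lceil d_\Mcal(x,y)/(\eps(1-\gamma))\rceil\le J$. Hence
\begin{equation}\label{eq:theta}
\lambda=\Theta(1)\qquad\text{and}\qquad\theta\le\gamma+C/K .
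\end{equation}
On $\Omega$, the nodes counted in the middle term of \eqref{eq:TV} are at distance more than $(1-\gamma)\delta$ from the center. The expectation of that term on $\Omega$ is therefore $O(\gamma)$, and $\E[\Ecal 1_\Omega]=o(\delta^2)$. By Theorem~\ref{thm:det}(ii), the ratio in Theorem~\ref{thm:general} tends to zero in probability. By (i), it is at most $C(1+\Ecal/\delta^2)$ on $\Omega$. This proves the theorem.

If $K\to\infty$, then \eqref{eq:riemann} gives
\[
\kappa=\theta+\frac{\delta^2\Ric(v,v)}{2(N+2)}+(\theta+\delta^2)X_n,\qquad \E|X_n|\to0 .
\]
The criterion in the corollary follows. In cases (a) and (b), outside an event of probability $O(1/n)$, the gap $\theta$ is at most a deterministic $o(\delta^2)$. In (a) this is \eqref{eq:theta}. In (b), Lemma~\ref{lem:hop} gives $L\le J_n$, so $\theta\le\gamma_n$. Convergence in $L^1$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
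\emph{Sufficiency.} Choose $\omega$ so that also $k\rho^4/\log n\to\infty$. By \eqref{eq:EZ}, \eqref{eq:TV} and Poisson concentration, a rooted edge has $\Ecal>C\omega\eps^2$ with probability $O(n^{-3})$. By the Mecke formula~\cite[Theorem 4.4]{LP}, with high probability every edge of $\Gbb_n(\eps)$ has $\Ecal\le C\omega\eps^2$.

On this event take any sequence of edges, and pass to a subsequence along which $\theta$ converges. If the limit is positive, then $\kappa/\eps^2\to\infty$ by Theorem~\ref{thm:det}(iii). If it is zero, then by (ii)
\[
\kappa\ge p(\tfrac12)\,\theta+\eps^2\Phi(\Ric_{xy})+o(\theta+\eps^2)\ge\eps^2\big(\Phi(\Ric_{\min})-o(1)\big).
\]
For the matching upper bound, fix $\zeta>0$. Let $x$ be the node closest to a point where $\Ric_{\min}$ is attained. With high probability $x$ is within $o(\eps)$ of that point. Given such an $x$, the number of its neighbors $y$ with $\theta\le\eps^3$ and $\Ric_{xy}\le\Ric_{\min}+\zeta$ is Poisson with mean at least $c_\zeta k\eps^3\to\infty$. For such an edge, (ii) gives $\kappa\le\eps^2(\Phi(\Ric_{\min}+\zeta)+o(1))$.

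\emph{Necessity.} We first transfer Proposition~\ref{prop:fluct} to the unrooted graph. Fix $\zeta>0$ and a ball $U$ of radius $\eps$, inside a small fixed neighborhood (depending on $\zeta$) of a point where $\Ric_{\min}$ is attained. Let $X$ count the edges $xy$ with $x\in U$, $\theta\le k^{-2/3}$ and $\Ric_{xy}\le\Ric_{\min}+\zeta$. The Mecke formula gives $\E X\ge c_\zeta k^{4/3}$ and $\E X^2\le Ck^{8/3}$.

Suppose that for every such pair of roots,
\begin{equation}\label{eq:bad}
\kappa\le\eps^2\big(\Phi(\Ric_{xy})-c_0\big)
\end{equation}
holds with probability at least $\pi$. Let $A_U$ be the event that one of the $X$ edges satisfies \eqref{eq:bad}. Then $\pi\,\E X\le\E[X1_{A_U}]$, so Cauchy--Schwarz gives $\pr(A_U)\ge c_\zeta\pi^2$. If $c_0>0$ is fixed and $\zeta$ is small, then on $A_U$ the ratio $\kappa_{\min}/\eps^2$ is a fixed amount below $\Phi(\Ric_{\min})$.

Suppose that $k\eps^4=O(\log n)$ along a subsequence. Then $\eps\le n^{-c'}$ for some $c'>0$. Apply Proposition~\ref{prop:fluct}(a) with $s=\min\{c_1\sqrt{\log n},k^{1/4}\}$. This gives \eqref{eq:bad} for some $c_0>0$, with $\pi\ge cn^{-Cc_1^2}$. The event $A_U$ depends only on the points within $10\eps$ of $U$, so we can choose $c_\zeta\eps^{-N}$ balls with independent events. For small $c_1$, one of these events occurs with high probability.

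If instead $k\eps^4/\log n\to\infty$ and \eqref{eq:thrmin} fails, then $N\ge4$ and $k\eps^{N+1}$ is bounded along a subsequence. Proposition~\ref{prop:fluct}(b) gives \eqref{eq:bad} with $\pi\ge c$. In both cases convergence in probability fails.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Test functions}

\begin{proof}[Proof of Lemma~\ref{lem:geo}]
Parametrize $B_x$ and $B_y$ by $\exp_\bullet(\delta\xi)$, with $\xi=(\xi_1,\xi')$ in the Euclidean unit ball. We use frames that are parallel along the geodesic from $x$ to $y$, with first vector tangent to it. In the variable $\xi$, the densities of $\mu_x$ and $\mu_y$ are $V_N^{-1}(1+O(\delta^2))$, and they differ by $O(\delta^3)$.

Let $\tau=\delta t$ be the signed distance to $\Sigma$. Let $\mathcal R(\xi')=\langle R(\xi',v)v,\xi'\rangle$, a quadratic form on $v^\perp$ with trace $\Ric_{xy}$. The Hessian of $\tau$ vanishes at $x$. By the Riccati equation it equals $-\ell\delta\mathcal R+O(\delta^2)$ at $y$. The third covariant derivatives of $\tau$ at $x$ and at $y$ differ by $O(\delta)$.

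Put $t_x(\xi)=t(\exp_x\delta\xi)$ and $t_y(\xi)=t(\exp_y\delta\xi)-\lambda$. Taylor's formula gives
\[
t_x=\xi_1+O(\delta^2),\qquad t_y-t_x=-\lambda\theta-\tfrac12\ell\delta^2\mathcal R(\xi')+O(\delta^3),
\]
and both functions have $\xi_1$-derivative $1+O(\delta^2)$.

Fix $s\in\R$. On the line with given $\xi'$, the sets $\{t_y>s\}$ and $\{t_x>s\}$ differ by an interval at $\xi_1=s+O(\eta)$. Its signed length is
\[
-\lambda\big(\theta+\tfrac12\delta^2\mathcal R(\xi')\big)+O(\eta^{3/2}).
\]
This interval lies inside the unit ball if $|\xi'|^2<1-s^2-C\eta$, and outside it if $|\xi'|^2>1-s^2+C\eta$. The remaining $\xi'$ have measure $O(\eta^{1/2})$. Since $\int_{|\xi'|<b}\mathcal R=\Ric_{xy}V_{N-1}b^{N+1}/(N+1)$, we obtain, uniformly in $s$,
\[
\mu_y(t>s+\lambda)-\mu_x(t>s)=-\lambda\big(\theta p(s)+\delta^2\Ric_{xy}\,q(s)\big)+O(\eta^{3/2}).
\]
The left side vanishes for $|s|>2$. Integrate over $[-2,2]$ against $\mathrm d\psi(s)$, and use $\psi(t)=\psi(t-\lambda)+\lambda$, which holds because $\lambda$ is a multiple of $h$. This gives the formula.

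The measure $\mathrm d\psi$ is $h$-periodic with mass $h$ per period. So the integral in the lemma is an average of the sums that define $\Psi_K$. Each such sum is attained by a function $\psi(t)=h\lfloor t/h-s\rfloor$.
\end{proof}

\subsection{Hop count distances}

\begin{proof}[Proof of Lemma~\ref{lem:hop}]
Fix $a,b$ and $j$ with $0<d_\Mcal(a,b)\le j\eps(1-\gamma)$, and use the coordinates adapted to the pair $a,b$. Divide the geodesic into $j$ equal parts. Around each of the $j-1$ interior division points $(t_i,0)$, take the box
\[
|t-t_i|\le h\gamma/4,\qquad |z|\le h\sqrt\gamma/4.
\]
By \eqref{eq:metric}, points in consecutive boxes are at distance at most $\eps((1-\gamma/2)^2+\gamma/2)^{1/2}\le\eps$. The same bound holds between $a$ and the first box, and between the last box and $b$. Thus $d_G(a,b)\le j$ unless some box is empty.

A box is empty with probability at most $\exp(-cn\eps^N\gamma^{(N+1)/2})$, which is smaller than any power of $n$. Since $J=O(n)$, the Mecke formula and a union bound over $a,b,j$ finish the proof.
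\end{proof}

\subsection{One-sided matching}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
Write $d=N-1$ and $\xi=\nu-\mu$, and let $|\cdot|$ denote Lebesgue measure. Enclose the horizontal projection of $\Ccal$ in a cube of side $4$. Subdivide it dyadically until the cubes have diameter at most $\rho/2$. Number the levels from $0$ (the finest) to $J$ (a single cube). At level $j$ there are $r_j=\Theta((2^j\rho)^{-d})$ cubes, each of diameter at most $2^{j-1}\rho$. The \emph{column} over a cube $Q$ is the convex set $\Ccal_Q=\Ccal\cap\{z\in Q\}$.

\emph{Step 1: staircases.} A \emph{staircase} is a set $S\subset\Ccal$ that meets each column of level $0$ in a set of the form $\Ccal_Q\cap\{t\le s\}$. Put $D(S)=|S^{\rho/2}\setminus S|$. If $S$ is the smallest staircase containing a given $A\subset P$, then $S^{\rho/2}\subset A^\rho$. Therefore
\begin{equation}\label{eq:stair}
Z\le\sup_{S\text{ staircase}}\Big(\xi(S)-\frac{D(S)}{2V_N}\Big).
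\end{equation}

\emph{Step 2: flattening.} Let $\Ccal_Q$ be a column of level $j$. Let $F$ be a sublevel set of $t$ in $\Ccal_Q$ with the same volume as $S\cap\Ccal_Q$. We claim that
\begin{equation}\label{eq:flat}
|(S\cap\Ccal_Q)\triangle F|\le2^{j+1}\,|(S^{\rho/2}\setminus S)\cap\Ccal_Q| .
\end{equation}
The sets $X=(S\cap\Ccal_Q)\setminus F$ and $Y=F\setminus S$ have equal volume, which we may assume positive. Let $\phi:X\to Y$ be the optimal map for quadratic cost between their Lebesgue measures. By McCann's displacement convexity of the $L^r$ norms~\cite{McC}, with $r\to\infty$, each map $(1-s)\,\mathrm{id}+s\phi$ with $s\in[0,1]$ sends Lebesgue measure on $X$ to a measure with density at most one.

The segment from $u\in X$ to $\phi(u)$ stays in $\Ccal_Q$ and goes downward. It starts in $S$ and ends outside $S$. Divide it into $2^j$ equal steps, each of horizontal length at most $\rho/2$. Some step leaves $S$, and so it ends in $S^{\rho/2}\setminus S$. Summing the density bound over the $2^j$ steps gives $|X|\le2^j|(S^{\rho/2}\setminus S)\cap\Ccal_Q|$. This proves \eqref{eq:flat}.

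\emph{Step 3: counting.} Fix $\Delta\ge\rho^2$ and a small constant $a>0$. We consider the staircases with $D(S)\le\Delta$. Put $u_j=a2^j\Delta/r_j$. In each column of level $j$, round $|S\cap\Ccal_Q|$ up to a multiple of $u_j$, and take the largest sublevel set of $t$ whose volume is at most this value. Let $S_j$ be the union of these sets. By construction and \eqref{eq:flat},
\[
S\subset S_0,\qquad |S_0\setminus S|\le a\Delta,\qquad |S\triangle S_j|\le C2^j\Delta .
\]
The set $S_j$ is determined by the integer vector $(\lceil|S\cap\Ccal_Q|/u_j\rceil)_Q$, which has $r_j$ entries. This vector is within $\ell^1$ distance $Cr_j$ of $(|S_{j+1}\cap\Ccal_Q|/u_j)_Q$. So, given $S_{j+1}$, there are at most $e^{Cr_j}$ possibilities for $S_j$. There are at most $C/\rho$ possibilities for $S_J$. Hence the logarithm of the number of possible sequences $(S_j,\dots,S_J)$ is at most
\[
H_j=C\big(r_j+\log(1/\rho)\big).
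\]

\emph{Step 4: chaining.} Doob's inequality gives $\E\sup_s|\xi(\Ccal\cap\{t\le s\})|\le Ck^{-1/2}$, which controls $\xi(S_J)$. Apply Bernstein's inequality to the differences $\xi(S_j)-\xi(S_{j+1})$. This yields
\[
\E\max_S|\xi(S_0)|\le Ck^{-1/2}+C\sum_{j<J}\Big(\sqrt{\frac{2^j\Delta H_j}{k}}+\frac{H_j}{k}\Big).
\]
Put $d^*=\max\{2,d\}$, so that $\Lambda=k\rho^{2+d^*}$. The sum $\sum_j\sqrt{2^jr_j}$ is $O(\rho^{-d/2})$ if $d\ge2$, and $O(\rho^{-1/2}\log(1/\rho))$ if $d=1$. Also $2^J=\Theta(1/\rho)$. Therefore $\sum_j\sqrt{2^jH_j}\le C\rho^{-d^*/2}$ and $\sum_jH_j\le C\rho^{-d^*}$. We conclude that
\[
\E\max_S|\xi(S_0)|\le C\rho\sqrt{\Delta/\Lambda}.
\]
Now apply Markov's inequality with $\Delta=2^i\rho^2$, $i\ge0$. With probability at least $1-C\Lambda^{-1/2}\ge1/2$, we have $\max_S|\xi(S_0)|\le a\Delta$ for all these $\Delta$ at once. On this event every staircase satisfies
\[
\xi(S)\le\xi(S_0)+\mu(S_0\setminus S)\le(1+2/V_N)\,a\,\big(\rho^2+2D(S)\big),
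\]
as we see by taking the smallest such $\Delta$ with $\Delta\ge D(S)$. If $a$ is small enough, \eqref{eq:stair} now gives $Z\le C\rho^2$.

\emph{Step 5: concentration.} Adding a point to $P$ changes $Z$ by at most $1/k$. The Poincar\'e inequality~\cite[Theorem 18.7]{LP} gives $\operatorname{Var}Z\le C/k\le C\rho^4$. Together with Step 4, this shows $\E Z\le C\rho^2$.

For the tail we use Wu's inequality~\cite[Proposition 3.1]{Wu}. It states that if the add-one cost of a Poisson functional is at most $b$, and its square has integral at most $\sigma^2$ against the intensity, then the functional exceeds its mean by more than $s$ with probability at most $\exp(-\frac s{2b}\log(1+bs/\sigma^2))$. We take $b=1/k$, $\sigma^2=C/k$ and $s=\rho^2$.
\end{proof}

\subsection{Optimal potentials}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Put $W=hW_1(m_x,m_y)$, so that $\kappa=1-W/\lambda$. Since $|W-\lambda|\le2$, in proving (i) we may assume that $\eta$ is small.

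\emph{Step 1: the upper bound on $\kappa$.} Let $g$ be a function on the nodes with $|g|\le A$. Apply the definition of $Z^\pm_\bullet$ to the superlevel sets of $g$, and integrate over the level. For either sign we get
\begin{equation}\label{eq:cake}
\int g\dd m_\bullet\le\int\max_{P^\pm_\bullet(w)}g\ \dd\mu_\bullet(w)+2A\Ecal,
\end{equation}
where the maximum over the empty set is $-A$.

Let $\psi$ be admissible, with $\psi(0)=0$. Use \eqref{eq:cake} with $P^-_\bullet$ for $g=\psi(t)$, and with $P^+_\bullet$ for $g=-\psi(t)$. This gives $|\int\psi(t)\dd(m_\bullet-\mu_\bullet)|\le C\Ecal$. Shortest paths between the supports of $m_x$ and $m_y$ stay in a bounded part of the chart, so $W\ge\int\psi(t)\dd(m_y-m_x)$. For small $\eta$, Lemma~\ref{lem:geo} yields
\begin{equation}\label{eq:upper}
\kappa\le\Psi_K(\theta,\delta^2\Ric_{xy})+C(\eta^{3/2}+\Ecal).
\end{equation}

\emph{Step 2: transporting most of the mass.} By Kantorovich duality there is a function $f$ on the nodes, $1$-Lipschitz for $h\,d_G$, with $W=\int f\dd(m_y-m_x)$. We normalize $f(x)=0$, set $f=0$ on the other components, and truncate. We may thus assume $|f|\le A:=1+\sup\lambda$. Define
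\[
f^+(w)=\max_{P^-_y(w)}f\quad(w\in B_y),\qquad f^-(u)=\min_{P^+_x(u)}f\quad(u\in B_x),
\]
with the values $-A$ and $A$, respectively, when the sets are empty.

Let $T$ be the translation by $\lambda'e$, where $\lambda'=\lambda(1-2\omega\delta^2)$. Suppose that $a\in P_x^+(u)$ and $b\in P^-_y(Tu)$. Then $0\le t(b)-t(a)\le\lambda'$ and $|z(a)-z(b)|\le2\rho$. For small $\omega$, \eqref{eq:metric} gives
\[
d_\Mcal(a,b)\le\delta\sqrt{\lambda'^2+8\rho^2}\le L\eps(1-\omega\delta^2).
\]
Hence $d_G(a,b)\le L$. We conclude that $f^+(Tu)-f^-(u)\le\lambda$ on $B_x\cap T^{-1}B_y$.

Let $\mu'$ be the minimum of the measures $\mu_x$ and $T^{-1}_\#\mu_y$, and let $|\mu'|$ be its mass. Put $\alpha=\mu_x-\mu'$ and $\beta=\mu_y-T_\#\mu'$. By \eqref{eq:cake},
\begin{equation}\label{eq:primal}
W\le\lambda|\mu'|+\int f^+\dd\beta-\int f^-\dd\alpha+C\Ecal .
\end{equation}
The measures $\alpha$ and $T^{-1}_\#\beta$ have bounded support. Their densities are at most
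\begin{equation}\label{eq:shell}
C\delta^2+C\,1\{\,||u|-1|\le C\eta\,\}.
\end{equation}
So their masses are $O(\eta)$, and \eqref{eq:primal} gives $\kappa\ge-C(\eta+\Ecal)$. Together with \eqref{eq:upper}, this proves (i).

\emph{Step 3: the limit of the potentials.} For (ii) and (iii) we may pass to subsequences. We assume that $\Ecal\to0$ and $\limsup\kappa\le0$. In case (ii) the latter follows from \eqref{eq:upper}. In case (iii) it is the assumption to be contradicted. We also assume that $h,\lambda,\ell$ converge to limits $\bar h,\bar\lambda,\bar\ell$. If $\bar h>0$, then $K$ and $L$ are eventually constant.

Let $B$ be the open Euclidean unit ball, and put $B'=B+\bar\ell e$. Applying \eqref{eq:cake} to continuous functions shows that $m_x$ and $m_y$ converge weakly to the uniform measures on $B$ and $B'$. On $B_x\cap B_y$, the measures $\nu_x$ and $\nu_y$ agree up to a factor tending to one. So, along a subsequence, there is a single function $F:B\cup B'\to[-A,A]$ such that $fm_x$ and $fm_y$ converge weakly to $F$ times these uniform measures.

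Call $\sigma\in(0,\bar\lambda]$ a \emph{step} if $\bar h=0$ or if $\sigma$ is a multiple of $\bar h$. Let $\sigma$ be a step, let $a_n\to u$ be nodes, and let $w$ be a Lebesgue point of $F$ with $|u-w|<\sigma$. Use $H(L,\omega\delta^2)$ with $j=\min\{L,\lceil\sigma K\rceil\}$. It shows that all nodes in a small ball around $w$ are within distance $\sigma+o(1)$ of $a_n$, in the metric $h\,d_G$. Averaging over these nodes and shrinking the ball gives
\begin{equation}\label{eq:node}
\limsup|f(a_n)-F(w)|\le\sigma .
\end{equation}
Averaging also over $a_n$ gives
\begin{equation}\label{eq:lip}
|F(u)-F(w)|\le\sigma\qquad\text{for all Lebesgue points with }|u-w|<\sigma .
\end{equation}
Translations are continuous in $L^1$. Hence, for every vector $\zeta$ with $|\zeta|\le\sigma$, we have $|F(u+\zeta)-F(u)|\le\sigma$ for almost every $u$ at which both terms are defined.

\emph{Step 4: rigidity.} The mean of $F(u+\bar\ell e)-F(u)$ over $B$ is $\lim W\ge\bar\lambda$. Since $\bar\ell\le\bar\lambda$, the Lipschitz bound forces
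\begin{equation}\label{eq:sat}
F(u+\bar\ell e)=F(u)+\bar\lambda\qquad\text{for almost every }u\in B.
\end{equation}
Combining this with \eqref{eq:lip}, for Lebesgue points $u,w\in B$ we obtain
\begin{equation}\label{eq:mono}
|w-u+\bar\ell e|<\bar\lambda\quad\Longrightarrow\quad F(w)\le F(u).
\end{equation}

In case (iii) we have $\bar\ell<\bar\lambda=1$. Then \eqref{eq:mono} applies to all nearby pairs, so $F$ is constant on $B$. By \eqref{eq:sat}, it equals a different constant on $B'$. The two balls overlap, which is a contradiction. This proves (iii).

In case (ii) we have $\bar\ell=\bar\lambda$. Let $u,w\in B$ be Lebesgue points with $t(w)<t(u)$. Divide the segment from $u$ to $w$ into sufficiently many equal parts. Each part then satisfies the strict inequality in \eqref{eq:mono}. This remains true when the division points are moved slightly to Lebesgue points. Thus $F(w)\le F(u)$. It follows that $F=\psi(t)$ almost everywhere on $B$, for a nondecreasing right-continuous function $\psi$ on $(-1,1)$.

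Let $\sigma\le1$ be a step. For almost every $u\in B\cap(B-\sigma e)$,
\[
F(u)+\sigma\ \ge\ F(u+\sigma e)\ \ge\ F(u+\bar\lambda e)-(\bar\lambda-\sigma)\ =\ F(u)+\sigma ,
\]
because $\bar\lambda-\sigma$ is a step or zero. So $\psi(s+\sigma)=\psi(s)+\sigma$ whenever both arguments lie in $(-1,1)$. If $\bar h>0$, then $\psi$ extends to an admissible function. If $\bar h=0$, then $\psi(s)=s+\mathrm{const}$, which is admissible for every $h$. In both cases $\psi$ is admissible for all large indices. By \eqref{eq:sat}, $F=\psi(t)$ on $B'$ as well.

\emph{Step 5: the remaining mass.} Along a subsequence, $\alpha/\eta\to\bar\alpha$ and $\beta/\eta\to\bar\beta$ weakly. By \eqref{eq:shell}, each limit is dominated by a multiple of Lebesgue measure plus surface measure on a sphere. In particular, neither limit charges a horizontal hyperplane. Since $\psi$ has countably many jumps,
\begin{equation}\label{eq:psiconv}
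\eta^{-1}\int\psi(t)\dd(\beta-\alpha)\to\int\psi(t)\dd(\bar\beta-\bar\alpha).
\end{equation}

The measures $\bar\alpha$ and $\bar\beta$ may charge the boundaries of the balls, so we need pointwise bounds on $f^\pm$. Let $w$ be a point of the closure of $B'$, other than its top point, such that $\psi$ is continuous at $t(w)$. Then $|w|<1+\bar\lambda$, so $B$ meets the open ball of radius $\bar\lambda$ around $w$. By convexity, the intersection contains points arbitrarily close to $w-\bar\lambda e$. Apply \eqref{eq:node} with $\sigma=\bar\lambda$ at Lebesgue points of this intersection. For all nodes $b_n\to w$ we get
\[
\limsup f(b_n)\le\psi(t(w)-\bar\lambda)+\bar\lambda=\psi(t(w)).
\]
Also $\psi(t(w))\ge-A$. Therefore, for $\bar\beta$-almost every $w$, we have $\limsup f^+(w_n)\le\psi(t(w))$ whenever $w_n\in B_y$ and $w_n\to w$. The same argument with the balls exchanged shows that, for $\bar\alpha$-almost every $u$, we have $\liminf f^-(u_n)\ge\psi(t(u))$ whenever $u_n\in B_x$ and $u_n\to u$.

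Skorokhod's representation, Fatou's lemma and \eqref{eq:psiconv} now give
\[
\int f^+\dd\beta-\int f^-\dd\alpha\le\int\psi(t)\dd(\beta-\alpha)+o(\eta).
\]
Next, $\mu'$ has bounded density and bounded support, and $\psi(t+\lambda)-\psi(t)=\lambda$. Hence
\[
\lambda|\mu'|=\int\big(\psi(t+\lambda')-\psi(t)\big)\dd\mu'+O(\lambda-\lambda'),\qquad \lambda-\lambda'=o(\delta^2).
\]
Insert the last two displays into \eqref{eq:primal}. By Lemma~\ref{lem:geo},
\[
W\le\int\psi(t)\dd(\mu_y-\mu_x)+o(\eta)\le\lambda\big(1-\Psi_K(\theta,\delta^2\Ric_{xy})\big)+o(\eta).
\]
Together with \eqref{eq:upper}, this proves (ii).
\end{proof}

\subsection{Fluctuations}

\begin{proof}[Proof of Proposition~\ref{prop:fluct}]
Choose $s_0\in[\frac34,\frac74)$ such that $\Ric_{xy}\sum_jq(j+s_0)=\Phi(\Ric_{xy})$, and put $\psi(t)=\lfloor t-s_0\rfloor$. Define
\[
Y=\int\psi(t)\dd(m_y-m_x)-\int\psi(t)\dd(\mu_y-\mu_x).
\]
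Given their number, the Poisson points in $B_\bullet$ are independent with law $\mu_\bullet$. Hence $\E|Y|\le Ck^{-1/2}$. Testing with $\psi(t)$ and using Lemma~\ref{lem:geo} gives
\begin{equation}\label{eq:Y}
\kappa\le\eps^2\Phi(\Ric_{xy})+C\eps^3+Ck^{-2/3}-Y .
\end{equation}
Note that the horizontal sections of $B_y\setminus B_x$ at heights within $1/8$ of $s_0$ have area at least $c$.

(a) Choose two subsets of $B_y\setminus B_x$ with equal $\mu_y$-measure, at least $c$, on which $\psi(t)$ equals $-1$ and $0$ respectively. Let $\mathcal F$ be generated by the Poisson process outside these two sets and by the number $M$ of points in their union. Given $\mathcal F$,
\[
Y=\E[Y\mid\mathcal F]+\frac{\mathrm{Bin}(M,\frac12)-M/2}{\deg y}.
\]
With probability at least $1/2$ we have $\E[Y\mid\mathcal F]\ge-Ck^{-1/2}$ and $ck\le M\le\deg y\le Ck$. By Stirling's formula, the binomial variable exceeds $M/2+r\sqrt M$ with probability at least $ce^{-Cr^2}$, for $1\le r\le c\sqrt M$. Take $r$ to be a large constant multiple of $s$, and use \eqref{eq:Y}.

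(b) Put $\Delta=k^{-2/(N+1)}$. Since $N\ge4$, we have $k^{-1/2}=o(\Delta)$. Let
\[
E=(B_y\setminus B_x)\cap\{s_0-\Delta\le t<s_0\}.
\]
Call a Poisson point in $E$ \emph{free} if it has no neighbor with $t<s_0-1$. For $a\in E$, neither root is such a neighbor. By \eqref{eq:metric}, any such neighbor lies in a cylinder of height $\Delta$ and radius $2\sqrt\Delta$. The expected number of Poisson points in this cylinder is $O(k\Delta^{(N+1)/2})=O(1)$.

By the Mecke formula, the number $X$ of free points therefore satisfies $\E X\ge ck\Delta$. It is at most the number of Poisson points in $E$, so $\E X^2\le C(k\Delta)^2$. By the Paley--Zygmund inequality, $X\ge ck\Delta$ with probability at least $c$.

Now raise the value of $\psi(t)$ from $-1$ to $0$ at all free points. Every neighbor of a free point has value $-1$ or $0$, both before and after the change. So the new function is still $1$-Lipschitz for $d_G$. The free points are neighbors of $y$ and not of $x$. Testing with the new function thus improves \eqref{eq:Y} by $X/\deg y$. With high probability $|Y|=o(\Delta)$ and $\deg y\le Ck$, and (b) follows.
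\end{proof}

\end{document}
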